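\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\newtheorem{cor}[thm]{\normalfont\scshape Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Diagonal coinvariants for wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
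We determine the diagonal coinvariant ring of $G(r,1,n)$ in all colors whose entries are zero or at distance at least $n$ from zero modulo $r$.
As $r\to\infty$, these account for almost all of the ring, and we give a formula for the Frobenius series in terms of the nabla operator.
The dimension turns out to exceed Griffeth's estimate $(g+1)^n$ by a factor exponential in $n$ when $r$ is large.
We also show that the $\Sigma_n$-coinvariant ring of a Kleinian singularity of type $A$ has dimension $n^n$, and we bound the dimension in type $B_n$ by $1.008^n(2n+1)^n$ for large $n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\DR_n$ be the quotient of $\CC[x_1,y_1,\ldots,x_n,y_n]$ by the ideal generated by the $\Sigma_n$-invariants without constant term.
Haiman \cite{HaiVan} proved that
\begin{equation}\label{HaimanThm}
\dim \DR_n=(n+1)^{n-1}\qquad\text{and}\qquad \Frob(\DR_n)=\nabla e_n.
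\end{equation}
Here $\nabla$ is the operator on symmetric functions that multiplies the modified Macdonald polynomial $H_\lambda$ by $\prod_{(a,b)\in\lambda}q^at^b$.
Garsia and Haglund \cite{GH} refined the right-hand side to $\nabla e_n=\sum_jF_{n,j}$, where $F_{0,0}=1$ and
\begin{equation}\label{FDef}
\nabla e_n\left[X\frac{1-z}{1-q}\right]=\sum_{j=1}^n\frac{(z;q)_j}{(q;q)_j}F_{n,j}[X;q,t].
\end{equation}

The same quotient makes sense for any reflection group of rank $n$.
In the paper where he conjectured the dimension formula, Haiman \cite{HaiConj} found that for small Weyl groups the dimension is $(h+1)^n$, with $h$ the Coxeter number, but that it is $9^4+1$ for $B_4$ and $11^5+33$ for $B_5$.
Gordon \cite{Gordon} used the rational Cherednik algebra to construct a quotient of dimension $(h+1)^n$.
This was extended to complex reflection groups in \cite{Vale,GriJack,GG}.
Griffeth \cite{Gri} then obtained the lower bound $(g+1)^n$, where $g=2N/n$ and $N$ is the number of reflections, and proposed that all further corrections should be orders of magnitude smaller.
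The improvement for $B_n$ found by Ajila and Griffeth \cite{AG} agrees with this proposal.
All of these general results are lower bounds.

\subsection{Wreath products}
Fix $r\ge2$, and let $W=(\ZZ/r\ZZ)^n\rtimes\Sigma_n$ be the group $G(r,1,n)$.
The wreath Macdonald polynomials of \cite{HaiSur} were introduced to carry the theory surrounding \eqref{HaimanThm} over to $W$.
Romero and Wen \cite{RW} have developed their plethystic calculus, including nabla operators, a Tesler identity and an expansion of $e_n$.
This paper is about the other side of \eqref{HaimanThm}: the ring itself.

The generator of the $i$th cyclic factor acts on $R=\CC[x_1,y_1,\ldots,x_n,y_n]$ by scaling $x_i$ and $y_i$ by $e^{2\pi\sqrt{-1}/r}$ and its inverse.
Let $I\subset R$ be the ideal generated by the $W$-invariants without constant term, and set $\DR(r,n)=R/I$.
We record the degrees in $x$ and $y$ by $q$ and $t$.
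The characters of $(\ZZ/r\ZZ)^n$ are indexed by \textit{colors} $\chi\in\{0,\ldots,r-1\}^n$, so that
\[
\DR(r,n)=\bigoplus_\chi\DR_\chi .
\]
We call $\chi$ \textit{stable} if every entry satisfies $\chi_i=0$ or $n\le\chi_i\le r-n$.
For this group, $g+1=r(n+1)-1$.

\subsubsection{Main result}
For $\zeta\in\ZZ^n$, break ties by setting $\tz_i=\zeta_i-i/(2n+1)$.
Let $j(\zeta)=\#\{i: |\zeta_i|<r\}$, and define \textit{two-sided schedule numbers} by
\begin{equation}\label{SchDef}
\sch_i(\zeta)=
\begin{cases}
\#\{l: 0<\tz_i-\tz_l<r\}&\text{if }\zeta_i\ge r,\\
\#\{l: 0<\tz_l-\tz_i<r\}&\text{if }\zeta_i\le -r.
\end{cases}
\end{equation}
Write $\zeta^\pm=\sum_i\max(\pm\zeta_i,0)$, and consider the finite sum
\[
\mathsf S_\chi(q,t)=\sum_{\zeta\equiv\chi\ (\mathrm{mod}\ r)}q^{\zeta^+}t^{\zeta^-}\,[j(\zeta)]_{qt}!\prod_{|\zeta_i|\ge r}[\sch_i(\zeta)]_{qt}.
\]

\begin{thm}\label{Main}
For every $r\ge2$ and every color $\chi$, the bigraded Hilbert series of $\DR_\chi$ is at most $\mathsf S_\chi(q,t)$, coefficient by coefficient.
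If $\chi$ is stable, then it equals $\mathsf S_\chi(q,t)$.
\end{thm}

We are not aware of an earlier determination of any of these components for general $n$.

\subsubsection{The Frobenius series}
As in \cite{RW}, we record a representation of $W$ by a multisymmetric function in alphabets $X^{(0)},\ldots,X^{(r-1)}$.
For $r\ge2n$, let $\DR^{\circ}(r,n)$ be the sum of the $\DR_\chi$ with $n\le\chi_i\le r-n$ for all $i$, and set
\[
X^+=\sum_{c=n}^{r-n}q^cX^{(c)},\qquad X^-=\sum_{c=n}^{r-n}t^{r-c}X^{(c)}.
\]
The following is a wreath analogue of \eqref{HaimanThm}.

\begin{thm}\label{FrobThm}
For $r\ge 2n$,
\[
\Frob\,\DR^\circ(r,n)=\sum_{m+m'=n}\ \sum_{j,j'}\qbin{j+j'}{j}_{qt}F_{m,j}[X^+;qt,q^r]\;F_{m',j'}[X^-;qt,t^r].
\]
\end{thm}

\subsubsection{Applications}\label{Apps}
Let $T(z)=\sum_{k\ge1}k^{k-1}z^k/k!$, so that $T=ze^T$.
In Section \ref{Consequence} we derive the following.
\begin{enumerate}
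\item Let $Y$ be a Kleinian singularity of type $A_{r-1}$.
The quotient of $\CC[Y^n]$ by the $\Sigma_n$-invariants vanishing at the origin has dimension $n^n$, for every $r\ge2$.
\item For fixed $n$, we have $\dim\DR(r,n)=c_nr^n+O(r^{n-1})$, where
\begin{equation}\label{cn}
\sum_{n\ge0}c_n\frac{z^n}{n!}=\frac{1}{2e^{-T(z)}-1},\qquad c_n\sim\frac{1-\log2}{\log 2}\left(\frac{2}{\log2}\right)^nn!.
\end{equation}
The sequence $c_n$ begins $2,10,80,878$.
The estimate $(g+1)^n$ would give $(n+1)^n=2,9,64,625$.
The ratio $\dim\DR(r,n)/(g+1)^n$ is exponentially large in $n$ when $r\ge40n$, so the proposal of \cite{Gri} fails.
\item For each fixed $r\ge4$, the same ratio stays bounded away from $1$ as $n\to\infty$.
\item For the Weyl groups of types $B_n$ and $D_n$, the dimension is at most $1.008^n(2n+1)^n$ for all large $n$.
\end{enumerate}
We do not determine $\DR_\chi$ for unstable $\chi$, where the bound of Theorem \ref{Main} can be strict.
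In particular, the exact dimension for $B_n$ remains open.

\subsection{Methods}
The two inequalities in Theorem \ref{Main} are proved by unrelated arguments.

\subsubsection{The upper bound}
With $u=x^r$, $v=y^r$ and $w=xy$, the singularity $uv=w^r$ degenerates to two planes meeting along the $w$-axis.
On each plane we use Haiman's vanishing theorem and the schedule basis of Carlsson and Oblomkov \cite{CO}.
These control the quotient by the invariants of positive degree in $u$, or in $v$.
The invariants in $w$ alone couple the two planes, and we handle them with a regular sequence.

\subsubsection{The lower bound}
Following Gordon, we look for a Cherednik algebra module with a single $W$-invariant vector.
We build it from the intertwiners of \cite{DO,GriJack}, with weights arranged along a hyperplane arrangement in the spirit of \cite{Web}.
The new point is to use modules that are far from irreducible.
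Their weights fill a nonconvex region of $\RR^n$.
A simplex inside this region accounts for Griffeth's $(g+1)^n$, and when $r$ is large compared to $n$, that simplex is an exponentially small part of the region.

\subsection{Outline}
\begin{itemize}
\item Section \ref{SchedSec} interprets the schedule numbers and computes their generating function.
\item Section \ref{PlaneSec} treats a single plane.
\item Section \ref{UpperSec} proves the upper bound.
\item Section \ref{LowerSec} constructs the Cherednik algebra modules and completes the proof of Theorem \ref{Main}.
\item Section \ref{Consequence} proves Theorem \ref{FrobThm} and the statements in \ref{Apps}.
\end{itemize}

\section{Two-sided schedules}\label{SchedSec}

\subsection{Orderings}
Fix $\zeta\in\ZZ^n$.
We call an index $i$ \textit{high} if $\zeta_i\ge r$, \textit{low} if $\zeta_i\le -r$, and \textit{central} otherwise.

\begin{defn}
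An ordering $(i_1,\ldots,i_n)$ of $\{1,\ldots,n\}$ is \textit{$\zeta$-admissible} if
\begin{itemize}
\item every high index $i$ is immediately preceded by an index $l$ with $\tz_i-\tz_l<r$, and
\item every low index $i$ is immediately followed by an index $l$ with $\tz_l-\tz_i<r$.
\end{itemize}
\end{defn}

In the first condition we automatically have $\zeta_l\ge0$, and in the second, $\zeta_l\le0$.

\begin{lem}\label{Count}
The number of $\zeta$-admissible orderings is $j(\zeta)!\prod_{|\zeta_i|\ge r}\sch_i(\zeta)$.
\end{lem}

\begin{proof}
Suppose there is a high index, and let $i$ be the one with $\tz_i$ largest.
Delete $i$ from an admissible ordering.
Its predecessor $l$ is not low, and its successor $m$, if there is one, satisfies $\tz_m-\tz_l<\tz_i-\tz_l<r$.
So the result is admissible.
Conversely, $i$ may be inserted into an admissible ordering of the other indices exactly after the $\sch_i(\zeta)$ indices $l$ with $\tz_i-\tz_l<r$.
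Deleting $i$ changes no other schedule number.
Low indices are removed symmetrically.
Once only central indices remain, every ordering is admissible.
\end{proof}

\subsection{Alcoves}\label{Alcoves}
An \textit{alcove} is a component of the complement in $\RR^n$ of the hyperplanes $\xi_p\in\ZZ+\frac12$ and $\xi_p-\xi_{p'}\in\ZZ$.
It is a simplex of volume $1/n!$.
To a vector $\zeta$ and an ordering $(i_1,\ldots,i_n)$ we assign the alcove containing
\[
\xi=(\tz_{i_1},\ldots,\tz_{i_n}).
\]
This is a bijection.
Indeed, $\zeta_{i_p}$ is the integer nearest to $\xi_p$, and $i_p$ is the rank of $\xi_p-\zeta_{i_p}$ among these $n$ differences, in decreasing order.
The \textit{color} of the alcove is $\zeta$ modulo $r$.

\begin{prop}\label{EGF}
Let $D(r,n)=\sum_\chi\mathsf S_\chi(1,1)$.
With $T=T(rz)$, we have
\begin{equation}\label{DEGF}
\sum_{n\ge0}D(r,n)\frac{z^n}{n!}=\frac{1}{(2-T/r)\,e^{-(1-1/r)T}-1}.
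\end{equation}
Moreover, $\mathsf S_0(1,1)=n^n$, and $\mathsf S_\chi(1,1)=c_n$ whenever $\chi$ has no zero entry, where $c_n$ is defined by the series in \eqref{cn}.
\end{prop}

\begin{proof}
By Lemma \ref{Count}, $D(r,n)/n!$ is the total volume of the alcoves of admissible pairs.
An admissible ordering splits uniquely into clusters.
Each cluster consists of a run of low indices, one central index, and a run of high indices, and there is no condition between different clusters.

Suppose the central coordinate is $\xi$, and put $y=\max(\xi+\frac12,0)$.
After a shift by $r-\frac12$, the high runs of length $s$ form the region
\[
\{\eta\in\RR_{>0}^s:\ \eta_1<y,\ \ \eta_{k+1}<\eta_k+r\text{ for }1\le k<s\}.
\]
Its volume $A_s(y)$ satisfies $A_s(0)=0$ and $A_s'(y)=A_{s-1}(y+r)$ for $s\ge1$, so $A_s(y)=y(y+sr)^{s-1}/s!$.
Lagrange inversion gives $\sum_sA_s(y)z^s=e^{yT/r}$.
Low runs are symmetric.
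Integrating over $|\xi|<r-\frac12$ and using $rz=Te^{-T}$, the series for one cluster is
\[
G=z\left(e^{T/r}+2\int_1^re^{yT/r}\,dy\right)=2-(2-T/r)e^{-(1-1/r)T}.
\]
The series in \eqref{DEGF} is $1/(1-G)$.

This computation is also valid for $r=1$.
Replacing $\zeta$ by $\zeta/r$ shows that $\mathsf S_0(1,1)=D(1,n)$, and $1/(1-T(z))=\sum n^nz^n/n!$.

Finally, $\mathsf S_\chi(1,1)$ depends only on the set of zero entries of $\chi$ and on the relative order of the entries.
If no entry is zero, the numbers \eqref{SchDef} depend on $\chi$ only through one total order on the indices, so by relabeling, the sum does not depend on $\chi$ or $r$.
All but $O(r^{n-1})$ colors are of this kind.
The common value is therefore $\lim_{r\to\infty}D(r,n)/r^n$, which is $c_n$ by \eqref{DEGF}.
\end{proof}

\section{One plane}\label{PlaneSec}
In this section, $\CC[u,w]=\CC[u_1,w_1,\ldots,u_m,w_m]$, where $u_i$ has degree $t$ and $w_i$ has degree $q$.
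Set
\[
I^+=\Big(\sum_iu_i^kw_i^l\ :\ k\ge1,\ l\ge0\Big),\qquad Q_m=\CC[u,w]/I^+,\qquad p_l=\sum_iw_i^l.
\]
Then $\DR_m=Q_m/(p_1,p_2,\ldots)$.

\subsection{Background}
For $a\in\NN^m$, let $j(a)$ be the number of zero entries and $|a|$ the sum of the entries.
When $a_i>0$, set
\begin{equation}\label{SchA}
\sch_i(a)=\#\{l>i:a_l=a_i\}+\#\{l<i:a_l=a_i-1\}.
\end{equation}
The \textit{descent order} compares two vectors lexicographically after sorting each into decreasing order, and breaks ties by comparing the vectors themselves lexicographically.
Let $F_{<a}=\sum_{a'<a}\CC[w]u^{a'}$.
We use three known results.

\begin{thm}[\cite{CO}]\label{COThm}
Modulo the image of $F_{<a}$, the image of $\CC[w]u^a$ in $\DR_m$ is spanned by the monomials $u^aw^k$ with
\[
k_i<\sch_i(a)\ \text{ if }a_i>0,\qquad k_i\le\#\{l>i:a_l=0\}\ \text{ if }a_i=0.
\]
\end{thm}

Let $\mathcal P$ and $\mathcal B$ be the Procesi and tautological bundles on $\Hilb_m(\CC^2)$.
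Let $\Delta_{e_k}$ multiply $H_\lambda$ by the $k$th elementary symmetric function of the monomials $q^at^b$, $(a,b)\in\lambda$.

\begin{thm}[\cite{HaiVan}]\label{VanThm}
The bundle $\mathcal P\otimes\bigwedge^k\mathcal B$ has no higher cohomology, and its space of sections has Frobenius series $\Delta_{e_k}h_m[X/((1-q)(1-t))]$.
We have $H^0(\mathcal P)=\CC[u,w]$.
Over this ring, $H^0(\mathcal P\otimes\mathcal B)$ is generated by the sections of $\mathcal B$ given by polynomial functions on $\CC^2$.
\end{thm}

Given a composition $\mu$ of $m$, cut $\{1,\ldots,m\}$ into consecutive blocks of sizes $\mu_1,\mu_2,\ldots$.
Call $a$ \textit{$\mu$-sorted} if it is weakly decreasing on each block.
A \textit{cell} of such an $a$ is a maximal interval $C$ inside a block on which $a$ has a constant value $a_C$.
When $a_C>0$, let $\sch_C$ be the schedule number of the last index of $C$.
This is the smallest schedule number in $C$.
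The compositional shuffle theorem \cite{CM} writes $F_{m,j}$ as a sum over word parking functions with $j$ cars on the diagonal.
Combined with the schedule formula of \cite{HL,HS}, it reads as follows.

\begin{thm}\label{ShuffleThm}
The coefficient of the monomial $X^\mu$ in $F_{m,j}/(q;q)_j$ is
\begin{equation}\label{Schedule}
\sum_{\substack{a\ \mu\text{-sorted}\\ j(a)=j}}t^{|a|}\prod_{a_C=0}\frac1{(q;q)_{|C|}}\prod_{a_C>0}\qbin{\sch_C+|C|-1}{|C|}_q .
\end{equation}
\end{thm}

\subsection{The module $Q_m$}

\begin{lem}\label{QChar}
We have $\Frob(Q_m)=\sum_jF_{m,j}/(q;q)_j$.
\end{lem}

\begin{proof}
Consider the map $\mathcal B\to\mathcal O$ given by $f\mapsto\mathrm{tr}(uf)$.
Where it vanishes, the subscheme is supported on the line $u=0$.
The punctual Hilbert scheme of length $d$ has dimension $d-1$ \cite{Bri}, so such subschemes form a set of dimension $m$.
Hence the Koszul complex $\bigwedge^\bullet\mathcal B$ is a resolution.
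Tensor it with $\mathcal P$ and take global sections.
By Theorem \ref{VanThm}, we obtain a resolution of $Q_m$, and
\[
\Frob(Q_m)=\sum_k(-t)^k\Delta_{e_k}h_m\left[\frac{X}{(1-q)(1-t)}\right].
\]
We now use the Cauchy formula and two of its companions (see \cite{GHT}):
\begin{gather*}
e_m\left[\frac{XY}{(1-q)(1-t)}\right]=\sum_{\lambda\vdash m}\frac{H_\lambda[X]H_\lambda[Y]}{N_\lambda},\qquad
h_m\left[\frac{X}{(1-q)(1-t)}\right]=\sum_{\lambda\vdash m}\frac{\nabla H_\lambda[X]}{N_\lambda},\\
H_\lambda[1-t]=\prod_{(a,b)\in\lambda}(1-t\cdot q^at^b).
\end{gather*}
Here $N_\lambda$ is the squared norm of $H_\lambda$.
Taking $Y=1-t$ gives $\Frob(Q_m)=\nabla e_m[X/(1-q)]$, which is \eqref{FDef} at $z=0$.
\end{proof}

For $a\in\NN^m$, define the ideal
\[
K_a=\{f\in\CC[w]: fu^a\in I^++F_{<a}\}.
\]
The descent order filters $Q_m$ with subquotients $(\CC[w]/K_a)u^a$.

\begin{prop}\label{Free}
The ring $\CC[w]/K_a$ is free over $\CC[w_i:a_i=0]$, with basis the monomials $\prod_{a_i>0}w_i^{k_i}$ for $k_i<\sch_i(a)$.
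At every zero of $K_a$, each coordinate $w_i$ equals some $w_l$ with $a_l=0$.
\end{prop}

\begin{proof}
We first show that these monomials generate.
Let $f\in\CC[w]$ be homogeneous of degree $d$.
Add $N\ge d$ further points, with indices $m+1,\ldots,m+N$, and extend $a$ by zeros.
The numbers \eqref{SchA} do not change.
Apply Theorem \ref{COThm} to $fu^a$ in $\DR_{m+N}$, and then set the new $u$-variables to zero.
Writing $w'$ for the new $w$-variables, we get a congruence
\[
fu^a\equiv\sum c_{k,k'}\,u^aw^k(w')^{k'}
\quad\text{modulo}\quad
(I^++F_{<a})\,\CC[w']+\big(p_1(w,w'),\ldots,p_N(w,w')\big).
\]
Higher power sums are not needed, since the $w$-degree is $d$.
In the sum, $k_i<\sch_i(a)$ for $a_i>0$, and $k'_l\le N-l$.

The monomials $(w')^{k'}$ with $k'_l\le N-l$ are a basis of $\CC[w']$ over its symmetric polynomials.
They are therefore a basis of $\CC[w,w']/(p_1,\ldots,p_N)$ over $\CC[w]$.
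Taking the coefficient of the basis element $1$ shows that $f\equiv\sum c_{k,0}w^k$ modulo $K_a$, as required.

It follows that the Hilbert series of $Q_m$ is at most
\[
\sum_at^{|a|}(1-q)^{-j(a)}\prod_{a_i>0}[\sch_i(a)]_q.
\]
By Lemma \ref{QChar} and the case $\mu=(1^m)$ of Theorem \ref{ShuffleThm}, it equals this series.
So there are no relations among the generators.

For a polynomial $h$ in one variable, the derivation $\sum_ih(w_i)\partial_{w_i}$ preserves $I^+$ and $F_{<a}$.
It thus preserves $K_a$, and its flow preserves the zero set of $K_a$.
Suppose that at some zero, $w_i$ differs from every $w_l$ with $a_l=0$.
Choose $h$ vanishing at all these $w_l$ but not at $w_i$.
The flow moves $w_i$ and fixes the $w_l$.
This is impossible, since $\CC[w]/K_a$ is finite over $\CC[w_l:a_l=0]$.
\end{proof}

\subsection{An equivariant refinement}
Filtering $Q_m$ by the decreasing rearrangement $\lambda$ of $a$ gives a filtration by $\Sigma_m$-stable $\CC[w]$-submodules.
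Let $G_\lambda$ denote its subquotients.

\begin{prop}\label{Refine}
For each $j$, we have $\sum_{j(\lambda)=j}\Frob(G_\lambda)=F_{m,j}/(q;q)_j$.
\end{prop}

\begin{proof}
The coefficient of $X^\mu$ in $\Frob(G_\lambda)$ is the Hilbert series of the invariants of the Young subgroup $\Sigma_\mu$.
Let $a$ be a $\mu$-sorted rearrangement of $\lambda$.
Let $f$ be a product, over the cells $C$ of $a$, of monomial symmetric polynomials in the variables of $C$, with all exponents less than $\sch_C$ whenever $a_C>0$.
By Proposition \ref{Free}, these $f$ are linearly independent modulo $K_a$.

The vector $a$ is the largest in its $\Sigma_\mu$-orbit, and $f$ is invariant under its stabilizer.
So the $\Sigma_\mu$-symmetrization of $fu^a$ is a positive multiple of $fu^a$ modulo $F_{<a}$.
As $a$ and $f$ vary, these symmetrizations are linearly independent in $G_\lambda$.
Summing over $\lambda$ with $j(\lambda)=j$, their generating function is \eqref{Schedule}.

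This proves the inequality $\ge$ for each coefficient and each $j$.
After summing over $j$ we have equality, by Lemma \ref{QChar}.
Hence equality holds for each $j$.
\end{proof}

\section{The upper bound}\label{UpperSec}
We return to $R$, and set $u_i=x_i^r$, $v_i=y_i^r$ and $w_i=x_iy_i$.
The ideal $I$ contains the sums $\sum_iu_i^kw_i^l$ and $\sum_iv_i^kw_i^l$ for $k+l>0$.
As a $\CC[w]$-module, $R$ is free on the monomials
\[
e^\zeta=\prod_{\zeta_i>0}x_i^{\zeta_i}\prod_{\zeta_i<0}y_i^{-\zeta_i},\qquad\zeta\in\ZZ^n.
\]
The monomial $e^\zeta$ has color $\zeta$ modulo $r$.
We fix a color $\chi$ and consider only $\zeta\equiv\chi$.

\subsection{A filtration}
Set
\[
U=\{i:\zeta_i\ge0\},\qquad V=\{i:\zeta_i\le0\},\qquad a_i=\lfloor\max(\zeta_i,0)/r\rfloor,\qquad b_i=\lfloor\max(-\zeta_i,0)/r\rfloor.
\]
We use two total orders on the indices, both depending only on $\chi$.
The first lists them by decreasing $\chi_i-i/(2n+1)$, which for $i\in U$ equals $\tz_i-ra_i$.
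The second lists them by decreasing $(-\chi_i\bmod r)+i/(2n+1)$, which for $i\in V$ equals $-\tz_i-rb_i$.

Compute \eqref{SchA} for $a|_U$ using the first order, and for $b|_V$ using the second.
The results are exactly the numbers \eqref{SchDef}.
For instance, if $\zeta_i\ge r$, then $0<\tz_i-\tz_l<r$ holds if and only if $l\in U$ and either $a_l=a_i$ with $l$ listed after $i$, or $a_l=a_i-1$ with $l$ listed before $i$.
Let
\[
K\subset\CC[w_i:i\in U]\qquad\text{and}\qquad K'\subset\CC[w_i:i\in V]
\]
be the ideals of Proposition \ref{Free} attached to $a|_U$ and $b|_V$.

Order the vectors $\zeta$ first by $|\zeta|=\sum|\zeta_i|$, then by the descent order on $a$, then by the descent order on $b$, and then arbitrarily.
The two descent orders are taken with respect to the first and second orders on the indices.
Let $R_{<\zeta}=\sum_{\zeta'<\zeta}\CC[w]e^{\zeta'}$ and
\[
J_\zeta=\{f\in\CC[w]:fe^\zeta\in I+R_{<\zeta}\}.
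\]
Then $\DR_\chi$ is filtered with subquotients $(\CC[w]/J_\zeta)e^\zeta$.

\begin{lem}\label{Contain}
The ideal $J_\zeta$ contains $K$, $K'$ and all $p_l=\sum_{i=1}^nw_i^l$ with $l\ge1$.
\end{lem}

\begin{proof}
The $p_l$ lie in $I$.
For $f\in K$, there is an identity in the variables indexed by $U$, homogeneous in $u$, of the form
\[
fu^a=\sum_{k\ge1,\,l\ge0}\Big(\sum_{i\in U}u_i^kw_i^l\Big)h_{k,l}+\sum_{a'<a}f_{a'}(w)u^{a'}.
\]
Multiply it by the monomial $e^\zeta/u^a$.
The last sum then lies in $R_{<\zeta}$.

Modulo $I$, we may replace $\sum_{i\in U}u_i^kw_i^l$ by $-\sum_{i\notin U}u_i^kw_i^l$.
For $i\notin U$, the monomial $e^\zeta/u^a$ is divisible by $y_i$, so multiplying by $u_i^k$ creates a factor of $w_i$.
The resulting terms lie in $\CC[w]e^{\zeta'}$ with $|\zeta'|<|\zeta|$.
Thus $f\in J_\zeta$.
The argument for $K'$ is the same, since changing the powers of $v_i$ for $i\in V$ leaves $a$ unchanged.
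\end{proof}

\subsection{A regular sequence}

\begin{lem}\label{Regular}
Let $N_\zeta=\CC[w]/(K+K')$ and $j=j(\zeta)$.
If $N_\zeta\ne0$, then $p_1,\ldots,p_j$ is a regular sequence on $N_\zeta$.
In all cases, $N_\zeta/(p_1,\ldots,p_j)$ has Hilbert series $[j]_{qt}!\prod_{|\zeta_i|\ge r}[\sch_i(\zeta)]_{qt}$.
\end{lem}

\begin{proof}
The ring $N_\zeta$ is the tensor product of the quotients by $K$ and $K'$ over $\CC[w_i:\zeta_i=0]$.
By Proposition \ref{Free}, it is free over the polynomial ring in the $j$ central variables, and its Hilbert series is
\[
(1-qt)^{-j}\prod_{|\zeta_i|\ge r}[\sch_i(\zeta)]_{qt}.
\]
If it is nonzero, it is therefore Cohen--Macaulay of dimension $j$.

By the same proposition, the coordinates of a zero of $K+K'$ take at most $j$ distinct values.
Let $\gamma_1,\ldots,\gamma_d$ be the nonzero values, with multiplicities $n_1,\ldots,n_d>0$.
If $p_1,\ldots,p_j$ vanish at this point, then $\sum_sn_s\gamma_s^l=0$ for $1\le l\le d$.
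The Vandermonde determinant forces $d=0$.
So $p_1,\ldots,p_j$ is a system of parameters, hence a regular sequence, and passing to the quotient multiplies the Hilbert series by $(qt;qt)_j$.
\end{proof}

Since $e^\zeta$ has degree $q^{\zeta^+}t^{\zeta^-}$, Lemmas \ref{Contain} and \ref{Regular} prove the inequality in Theorem \ref{Main}.

\section{The lower bound}\label{LowerSec}

\subsection{Regions}
A \textit{boundary datum} consists of
\[
\alpha_1,\ldots,\alpha_n,\ \beta_1,\ldots,\beta_n\in\{\tfrac12,\tfrac32,\ldots,r-\tfrac12\}\cup\{-\infty\}
\]
such that $\alpha_1$ and $\beta_n$ are finite, and the finite numbers in the list $\alpha_1,\ldots,\alpha_n,-\beta_1,\ldots,-\beta_n$ are pairwise incongruent modulo $r$.

Given $\xi\in\RR^n$, cut the sequence $\xi_1,\ldots,\xi_n$ between $p-1$ and $p$ whenever $\xi_p-\xi_{p-1}>r$.
Let $\Omega(\alpha,\beta)$ be the union of the alcoves on which every resulting block $\xi_p,\ldots,\xi_{p'}$ satisfies
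\[
\xi_p<\alpha_p\qquad\text{and}\qquad\xi_{p'}>-\beta_{p'}.
\]

\begin{thm}\label{Lower}
For every boundary datum and every color $\chi$, the dimension of $\DR_\chi$ is at least the number of alcoves of color $\chi$ in $\Omega(\alpha,\beta)$.
\end{thm}

We call the following hyperplanes \textit{special}:
\[
\xi_p-\xi_{p-1}=r\quad(2\le p\le n),\qquad \xi_p=\alpha_p\quad(\alpha_p\text{ finite}),\qquad \xi_p=-\beta_p\quad(\beta_p\text{ finite}).
\]
The side containing the origin is the \textit{near} side, and the other is the \textit{far} side.

\subsection{The Cherednik algebra}
Let $\kappa$ be an irrational number, and let $f:\ZZ\to\CC$ satisfy $f(c+r)=f(c)+1$.
In the group algebra of $(\ZZ/r\ZZ)^n$, let $\pi_{il}$ and $\pi^+_{il}$ be the projectors onto the colors with $\chi_i\equiv\chi_l$ and $\chi_i\equiv\chi_l+1$, respectively.
Let $d_i$ be the element acting on the color $\chi$ by $f(\chi_i)-f(\chi_i-1)$.

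The rational Cherednik algebra $\mathbb H$ is generated by $W$, commuting variables $x_i$, and commuting variables $y_i$.
The group $W$ acts on these by conjugation as it does in $R$, and for $i\neq l$,
\[
[y_i,x_l]=\kappa s_{il}\pi^+_{il},\qquad [y_i,x_i]=d_i-\kappa\sum_{m\ne i}s_{im}\pi_{im},
\]
where $s_{il}$ is the transposition.
Filter $\mathbb H$ by degree in $x$ and $y$.
Then $\mathrm{gr}\,\mathbb H=R\rtimes W$ \cite{EG}.
The relations are preserved by the anti-involution $\dagger$ that exchanges $x_i$ and $y_i$ and fixes the $s_{il}$ and $(\ZZ/r\ZZ)^n$.

\subsubsection{Intertwiners}
We recall some facts from \cite{DO,GriJack}.
The elements $z_i=y_ix_i+\kappa\sum_{l<i}s_{il}\pi_{il}$, together with $(\ZZ/r\ZZ)^n$, generate a commutative subalgebra $\mathfrak t$, which $\dagger$ fixes pointwise.
Write $s_i=s_{i,i+1}$ and $\pi_i=\pi_{i,i+1}$, and set
\[
\varphi_i=s_i+\frac{\kappa\pi_i}{z_i-z_{i+1}},\qquad\Phi=x_ns_{n-1}\cdots s_1,\qquad\Psi=\Phi^\dagger.
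\]
The operator $\varphi_i$ is defined on each $\mathfrak t$-weight vector on which $\pi_i=0$ or $z_i\neq z_{i+1}$.
It exchanges the $i$th and $(i+1)$th entries of the weight.
Furthermore,
\begin{equation}\label{Intertwine}
\begin{gathered}
z_i\Phi=\Phi z_{i+1}\quad(i<n),\qquad z_n\Phi=\Phi z_1+d_n\Phi,\\
\varphi_i^2=1-\frac{\kappa^2\pi_i}{(z_i-z_{i+1})^2},\qquad\Psi\Phi=z_1,\qquad\Phi\Psi=z_n-d_n.
\end{gathered}
\end{equation}
The algebra $\mathbb H$ is generated by $\mathfrak t$, the $s_i$, $\Phi$ and $\Psi$.

\subsubsection{Weights}
Let $\theta_p=p(1+\kappa)$.
By the incongruence condition, we can choose $f$ so that
\[
f(\alpha_p-\tfrac12)=\theta_p\qquad\text{and}\qquad f(-\beta_p-\tfrac12)=\theta_p
\]
for all finite $\alpha_p$ and $\beta_p$.
On the remaining residue classes, we choose values outside $\ZZ+\ZZ\kappa$.

We also introduce a deformation parameter $\varepsilon$, and work over the local ring $\mathcal O=\CC[\varepsilon]_{(\varepsilon)}$.
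To the alcove $A$ of the pair $(\zeta,(i_1,\ldots,i_n))$ we attach the $\mathfrak t$-weight with color $\zeta$ and
\begin{equation}\label{Weight}
z_{i_p}=f(\zeta_{i_p})-\theta_p-p\varepsilon.
\end{equation}
Since $\kappa$ is irrational, the value of \eqref{Weight} at $\varepsilon=0$ and the residue of $\zeta_{i_p}$ determine both $p$ and $\zeta_{i_p}$.
So distinct alcoves have distinct weights modulo $\varepsilon$, and the denominators of the $\varphi_i$ are units.

By \eqref{Intertwine}, the $n+1$ operators $\varphi_1,\ldots,\varphi_{n-1},\Phi,\Psi$ carry the weight of $A$ to the weights of its $n+1$ neighbors.
The operators $\varphi_i$ cross the walls $\xi_p-\xi_{p'}\in\ZZ$.
The operators $\Phi$ and $\Psi$ cross the walls $\xi_p\in\ZZ+\frac12$ upward and downward.
Crossing a wall and returning multiplies by a scalar, as follows.
\begin{itemize}
\item For the wall $\xi_p=c+\frac12$, the scalar is $f(c)-\theta_p-p\varepsilon$.
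\item For the wall $\xi_p-\xi_{p'}=c$, the scalar is $1$ unless $r$ divides $c$.
In that case it is $1-\kappa^2/\delta^2$, where $\delta=c/r-(p-p')(1+\kappa+\varepsilon)$.
\end{itemize}
In both cases the scalar has a simple zero at $\varepsilon=0$ if the wall is special, and is a unit otherwise.

\subsection{An induced module}
Fix an alcove $A_0$ with $\zeta=0$.
Let $\mathsf M_{\mathcal O}=\mathbb H\otimes_{\mathfrak t}\mathcal O\mathsf v_0$ be induced from its weight, and let $\mathsf M=\mathsf M_{\mathcal O}/\varepsilon\mathsf M_{\mathcal O}$.
For a gallery $\gamma$ of alcoves starting at $A_0$, let $\mathsf v_\gamma$ be the result of applying the corresponding intertwiners to $\mathsf v_0$.
These vectors span $\mathsf M_{\mathcal O}$.

\begin{lem}\label{MultOne}
We have $\mathsf M_{\mathcal O}=\bigoplus_A\mathsf M_{\mathcal O}[A]$, where the weight space $\mathsf M_{\mathcal O}[A]$ is free of rank one.
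\end{lem}

\begin{proof}
The symbol of $z_i$ is $w_i$.
So $\mathsf M_{\mathcal O}$ has a basis $e^\zeta\sigma\mathsf v_0$, with $\zeta\in\ZZ^n$ and $\sigma\in\Sigma_n$.
The basis elements with $|\zeta|\le d$ span the image $\mathsf M_{\le d}$ of the $d$th filtered piece of $\mathbb H$.
This submodule is $\mathfrak t$-stable, because commutators with $z_i$ do not raise the degree.

Over $\CC(\varepsilon)$, all intertwiners are invertible.
A minimal gallery to an alcove with $|\zeta|\le d$ uses $\Phi$ and $\Psi$ at most $d$ times in total.
So the weight of every such alcove occurs in $\mathsf M_{\le d}\otimes\CC(\varepsilon)$.
The number of these alcoves is the rank of $\mathsf M_{\le d}$, so each weight occurs exactly once and there are no others.
As the weights are distinct modulo $\varepsilon$, the projections onto the weight spaces are defined over $\mathcal O$.
\end{proof}

\begin{lem}\label{Sub}
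For each special hyperplane, the sum of the $\mathsf M[A]$ over the alcoves $A$ on its far side is a submodule of $\mathsf M$.
\end{lem}

\begin{proof}
Define a bilinear form on $\mathsf M_{\mathcal O}$ by letting $\langle h\mathsf v_0,h'\mathsf v_0\rangle$ be the coefficient of $\mathsf v_0$ in $h^\dagger h'\mathsf v_0$.
It is well defined because $\dagger$ fixes $\mathfrak t$, and distinct weight spaces are orthogonal.
Consequently $\langle\mathsf v_\gamma,\mathsf v_\gamma\rangle$ is the product of the return scalars of the walls crossed by $\gamma$.
Its order of vanishing at $\varepsilon=0$ is the number of special crossings in $\gamma$.

Suppose that $\gamma$ crosses some special hyperplane more than once, and let $\gamma'$ be a minimal gallery with the same endpoint.
Then $\gamma'$ has fewer special crossings than $\gamma$.
By Lemma \ref{MultOne}, $\mathsf v_\gamma=c\,\mathsf v_{\gamma'}$ with $c\in\CC(\varepsilon)$.
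Comparing norms shows that $c$ vanishes at $\varepsilon=0$.
Hence $\mathsf v_\gamma=0$ in $\mathsf M$.

Each $\mathsf M[A]$ is spanned by some $\mathsf v_\gamma$.
If $A$ is on the far side of a special hyperplane, then $\gamma$ has already crossed it.
So an intertwiner that crosses back to the near side kills $\mathsf M[A]$.
On each weight space, $s_i$ differs from $\varphi_i$ by a scalar, and the lemma follows.
\end{proof}

\subsection{The quotient}
An alcove lies outside $\Omega(\alpha,\beta)$ if and only if, for some $p$, one of the following holds:
\begin{itemize}
\item a block starts at $p$ and $\xi_p>\alpha_p$;
\item a block ends at $p$ and $\xi_p<-\beta_p$.
\end{itemize}
Each of these conditions says that the alcove is on the far side of one or two given special hyperplanes.
By Lemma \ref{Sub}, the weight spaces outside $\Omega(\alpha,\beta)$ span a sum of intersections of submodules.
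Let $\mathsf L$ be the quotient of $\mathsf M$ by this submodule.
It has a basis indexed by the alcoves in $\Omega(\alpha,\beta)$.

\begin{lem}\label{Spherical}
The space $\mathsf L^W$ is one-dimensional, and it generates $\mathsf L$.
\end{lem}

\begin{proof}
An invariant vector has color zero.
The alcoves of color zero fill the unit cubes centered at the points $\eta\in(r\ZZ)^n$, and the weight spaces in one cube span a $\Sigma_n$-stable subspace.
So consider a nonzero invariant $\mathsf v=\sum_A\mathsf v_A$ supported in a single cube.

Let $A$ and $A'$ be neighbors in this cube, related by $\varphi_i$, and let $\delta$ be the value of $z_i-z_{i+1}$ on $A$.
The $A$-component of the equation $s_i\mathsf v=\mathsf v$ is
\[
(1+\kappa/\delta)\,\mathsf v_A=\varphi_i\mathsf v_{A'}.
\]
If the wall is not special, this shows that $\mathsf v_A=0$ if and only if $\mathsf v_{A'}=0$.
Suppose instead that the wall is $\xi_p-\xi_{p-1}=r$ and $A$ is on its near side.
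Then $i_{p-1}=i$ and $i_p=i+1$, so $\delta=\kappa$ by \eqref{Weight}.
Also $\varphi_i\mathsf v_{A'}=0$ by Lemma \ref{Sub}.
Hence $\mathsf v_A=0$.

Now let $\mathsf v_A\ne0$.
Take a minimal gallery from $A$ to the alcove of the cube on which $\xi_p-\eta_p$ increases with $p$.
That alcove is on the far side of every special hyperplane passing through the interior of the cube.
By the previous paragraph, the gallery has no first special crossing.
So $A$ is on the far side of all these hyperplanes as well.

It follows that on $A$ there is a cut wherever $\eta_p-\eta_{p-1}\ge r$.
Thus $\eta$ is weakly decreasing on each block.
Since $A\subset\Omega(\alpha,\beta)$ and $\alpha_p,\beta_p<r$, each block begins with $\eta_p\le0$ and ends with $\eta_{p'}\ge0$.
Therefore $\eta=0$.

The cube at the origin lies in $\Omega(\alpha,\beta)$, and its weight spaces span the regular representation $\CC\Sigma_n\mathsf v_0$.
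This contains one invariant line.
No special hyperplane meets the interior of that cube, so the invariant vector has a nonzero component along $\mathsf v_0$.
It therefore generates $\mathsf L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
Filter $\mathsf L$ by applying the filtration of $\mathbb H$ to the invariant vector.
Then $\mathrm{gr}\,\mathsf L$ is a $W$-equivariant quotient of the $R$-module $R$.
It has no invariants of positive degree, so it is a quotient of $\DR(r,n)$.
Finally, $\mathrm{gr}\,\mathsf L\cong\mathsf L$ as representations of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Let $\chi$ be stable.
By Section \ref{UpperSec}, it suffices to show that $\dim\DR_\chi\ge\mathsf S_\chi(1,1)$.

Suppose first that $r\ge2n$.
Then
\[
\alpha_p=r-p+\tfrac12,\qquad\beta_p=r-(n-p)-\tfrac12
\]
is a boundary datum.
On an alcove of color $\chi$, stability implies that $\xi_p<\alpha_p$ if and only if $i_p$ is not high, and that $\xi_p>-\beta_p$ if and only if $i_p$ is not low.
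So the alcove lies in $\Omega(\alpha,\beta)$ exactly when no block starts with a high index or ends with a low one.
This is the definition of an admissible ordering.

If $r<2n$, then $\chi=0$.
Take $\alpha_1=\beta_n=r-\frac12$, and set the other entries to $-\infty$.
The region then consists of the alcoves with no cuts for which $i_1$ is not high and $i_n$ is not low.
In color zero, every cut is followed by a high index or preceded by a low one.
So these are again the alcoves of the admissible orderings.

In both cases, Theorem \ref{Lower} and Lemma \ref{Count} give the required bound.
\qed

\section{Consequences}\label{Consequence}

\subsection{Proof of Theorem \ref{FrobThm}}
The ideal $I$ contains the elementary symmetric polynomials in the $w_i$, so it contains each $w_i^n$.
For $n\le c\le r-n$, we have
\[
u_iy_i^{r-c}=w_i^{r-c}x_i^c\in I\qquad\text{and}\qquad v_ix_i^c=w_i^cy_i^{r-c}\in I.
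\]
Consider a monomial $\prod_{i\in U}x_i^{\chi_i}\prod_{i\notin U}y_i^{r-\chi_i}$ in $\DR^\circ(r,n)$, where $U$ has $m$ elements, and put $m'=n-m$.
It is killed by $u_i$ for $i\notin U$ and by $v_i$ for $i\in U$.
Hence the $\CC[u,v,w]$-module that it generates is a quotient of
\[
\mathsf X_{m,m'}=(Q_m\otimes Q_{m'})/(p_1,p_2,\ldots),
\]
where $Q_m$ is written in the variables $u_i,w_i$ for $i\in U$, and $Q_{m'}$ in the variables $v_i,w_i$ for $i\notin U$.

Let $V^+$ and $V^-$ be the spans of the $x^c$ and of the $y^{r-c}$, for $n\le c\le r-n$.
We obtain a $W$-equivariant surjection
\begin{equation}\label{Surj}
\bigoplus_{m+m'=n}\mathrm{Ind}_{G(r,1,m)\times G(r,1,m')}^W\left((V^+)^{\otimes m}\otimes(V^-)^{\otimes m'}\otimes\mathsf X_{m,m'}\right)\longrightarrow\DR^\circ(r,n).
\end{equation}

The module $\mathsf X_{m,m'}$ has a $\Sigma_m\times\Sigma_{m'}$-stable filtration whose subquotients are quotients of the modules
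\begin{equation}\label{Pieces}
(G_\lambda\otimes G_{\lambda'})/(p_1,\ldots,p_{j+j'}),\qquad j=j(\lambda),\quad j'=j(\lambda').
\end{equation}
Each $G_\lambda\otimes G_{\lambda'}$ is filtered by modules of the kind considered in Lemma \ref{Regular}.
So $p_1,\ldots,p_{j+j'}$ is a regular sequence on it whenever it is nonzero, and the Frobenius series of \eqref{Pieces} is $(qt;qt)_{j+j'}$ times that of $G_\lambda\otimes G_{\lambda'}$.

By Lemma \ref{Regular} again, the modules \eqref{Pieces} contribute a total dimension of $\mathsf S_\chi(1,1)$ to each color $\chi$ in \eqref{Surj}.
By Theorem \ref{Main}, this equals $\dim\DR_\chi$.
Therefore \eqref{Surj} is an isomorphism, and the subquotients are exactly the modules \eqref{Pieces}.

Proposition \ref{Refine}, with $w$, $u$ and $v$ in degrees $qt$, $q^r$ and $t^r$, now gives
\[
\Frob(\mathsf X_{m,m'})=\sum_{j,j'}\frac{(qt;qt)_{j+j'}}{(qt;qt)_j(qt;qt)_{j'}}F_{m,j}[X;qt,q^r]\,F_{m',j'}[X';qt,t^r].
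\]
The induction in \eqref{Surj} substitutes $X^+$ and $X^-$ for $X$ and $X'$.
\qed

\subsection{Kleinian singularities}
The color $\chi=0$ is stable for every $r$.
The color zero part of $R$ is $\CC[Y^n]$, where $Y=\{uv=w^r\}$, and the color zero part of $I$ is the ideal of $\CC[Y^n]$ generated by the $\Sigma_n$-invariants vanishing at the origin.
Theorem \ref{Main} and Proposition \ref{EGF} give the following.

\begin{cor}
For every $r\ge2$, the $\Sigma_n$-coinvariant ring of $\CC[Y^n]$ has dimension $n^n$ and Hilbert series $\mathsf S_0(q,t)$.
\end{cor}

\subsection{Growth in $r$}

\begin{cor}
For $r\ge2n$, we have
\[
(r-2n+1)^nc_n\le\dim\DR(r,n)\le D(r,n).
\]
For fixed $n$, both bounds are $c_nr^n+O(r^{n-1})$.
The numbers $c_n$ satisfy the asymptotic formula in \eqref{cn}, and $\dim\DR(r,n)\ge1.008^n(g+1)^n$ whenever $n$ is large and $r\ge40n$.
\end{cor}

\begin{proof}
The first two statements follow from Theorem \ref{Main} and Proposition \ref{EGF} with its proof.

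The series $G(z)=2(1-e^{-T(z)})$ has positive coefficients and radius of convergence $1/e$.
It takes the value $1$ at $z_0=(\log2)/2<1/e$, where $T=\log 2$ and $z_0G'(z_0)=\log2/(1-\log2)$.
So $z_0$ is the unique dominant singularity of $1/(1-G)$, and it is a simple pole.
This gives \eqref{cn}.

For the last statement, note that $g+1<r(n+1)$ and $r-2n+1>0.95\,r$.
By Stirling's formula, $(c_n/(n+1)^n)^{1/n}$ tends to $2/(e\log2)=1.0614\ldots$, and $0.95\cdot1.0614>1.008$.
\end{proof}

\subsection{Growth in $n$}
Theorem \ref{Lower} is also useful when $r$ is small.

\begin{cor}
For $r\ge4$ and $n\ge2$,
\[
\dim\DR(r,n)\ge(g+1)^n+(nr-r+1)^n-(nr-2)^n+n(r-3)(nr-2)^{n-1}.
\]
Consequently, with $x=1-3/r$,
\[
\liminf_{n\to\infty}\frac{\dim\DR(r,n)}{(g+1)^n}\ge1+e^{-1-1/r}\left(e^{-x}-1+x\right)>1.
\]
\end{cor}

\begin{proof}
Take $\alpha_1=\beta_n=r-\frac12$ and $\alpha_2=\beta_1=r-\frac32$, and set the other entries to $-\infty$.
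The part of $\Omega(\alpha,\beta)$ with no cuts is a simplex of volume $(\alpha_1+\beta_n+(n-1)r)^n/n!=(g+1)^n/n!$.

On the remaining part, there is exactly one cut, between $1$ and $2$.
Put $S=nr-2$ and $\delta=r-3$, and fix $y=\alpha_2-\xi_2>0$.
Then $\xi_1$ ranges over an interval of length $\delta-y$, and $(\xi_3,\ldots,\xi_n)$ ranges over a simplex of volume $(S-y)^{n-2}/(n-2)!$.
The number of alcoves in this part is therefore
\[
n(n-1)\int_0^\delta(\delta-y)(S-y)^{n-2}\,dy=(S-\delta)^n-S^n+n\delta S^{n-1}.
\]
Apply Theorem \ref{Lower}.
For the limit, divide each term by $(nr)^n$.
\end{proof}

\begin{cor}
For all large $n$, the diagonal coinvariant rings of the Weyl groups $B_n$ and $D_n$ have dimension at most $1.008^n(2n+1)^n$.
\end{cor}

\begin{proof}
The group $D_n$ is a subgroup of $B_n=G(2,1,n)$, so its ring is a quotient of $\DR(2,n)$.
By Theorem \ref{Main}, $\dim\DR(2,n)\le D(2,n)$.

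For $r=2$, the series \eqref{DEGF} is $1/(1-G)$, where $G$ has nonnegative coefficients.
We have $G=1$ when $T$ equals the root $T_0=0.8857\ldots$ of $2-T/2=e^{T/2}$.
So the series has radius of convergence $T_0e^{-T_0}/2$.
Since $((2n+1)^n/n!)^{1/n}\to2e$, we obtain
\[
\limsup_{n\to\infty}\left(\frac{D(2,n)}{(2n+1)^n}\right)^{1/n}=\frac{e^{T_0-1}}{T_0}<1.0072.\qedhere
\]
\end{proof}

\end{document}
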